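\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CSP}{\operatorname{CSP}}
\newcommand{\NRD}{\operatorname{NRD}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\BoolBCK}{\operatorname{BoolBCK}}
\newcommand{\BoolBCKp}{\operatorname{BoolBCK}^{+}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\title{Super-linear Lower Bounds for CSP Non-Redundancy\\ via a Four-Bit Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The non-redundancy (NRD) of a predicate is the largest number of clauses on $n$ variables none of which follows from the rest. Brakensiek, Guruswami, Jansen, Lagerkvist, and Wahlstr\"om [2026] proved a general NRD lower bound in terms of \emph{shrinking instances}. Combining it with gadgets found by an SMT solver, they obtained an $\Omega(n^{6/5})$ bound for every non-trivial projection of the conditional predicate $\BoolBCK \mid \BoolBCKp$, which is built from the $3\times 3$ permutation matrices.

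We give short, self-contained proofs of both theorems. The first takes a few lines once an instance is replaced by the table of its witnesses. For the second, we parametrize permutation matrices by the solutions of $a \vee d = b \wedge c$, and we produce solutions from the fact that two points lie on at most one line. No auxiliary predicate or computer search is needed. The same method raises the bound to $\Omega(n^{5/4})$ for projections that omit a diagonal entry.
\end{abstract}

\section{Introduction}

An instance of a \emph{constraint satisfaction problem} (CSP) is \emph{non-redundant} if each of its clauses can be violated while all the others hold. For a predicate $P$, the largest number of clauses in such an instance on $n$ variables is written $\NRD(P,n)$. For example, a system of linear equations in $n$ unknowns has at most $n$ independent equations, whereas all $\binom n2$ clauses $x_i \vee x_j$ together form a non-redundant instance. The parameter originates in work of Bessiere, Carbonnel, and Katsirelos~\cite{BCK20} on query complexity. It has since been tied to kernelization~\cite{C22}, sparsification~\cite{BG25}, and streaming~\cite{SV26}. Each of these connections leads to the same question.
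\begin{center}
\emph{When does $\NRD(P,n)$ grow polynomially faster than $n$?}
\end{center}

\paragraph*{Predicates with Linear NRD}
The linear algebra bound extends to \emph{balanced} Boolean predicates, which are those cut out by linear equations modulo an integer~\cite{CJP20,KPS25}. One example is the set $\BoolBCKp \subseteq \{0,1\}^9$ of the six $3\times3$ permutation matrices. Removing the identity matrix $\Id$ leaves a predicate, $\BoolBCK$, which is not balanced. Whether its NRD is super-linear is open. The best upper bound we know of is $O(n^{3/2}\log^{5/2} n)$~\cite{BCG26}. It suffices to study the \emph{conditional} predicate $\BoolBCK \mid \BoolBCKp$, in which a violated clause must equal $\Id$~\cite{BG25}.

\paragraph*{Predicates with Super-linear NRD}
Known lower bounds mostly come from gadget reductions~\cite{C22,KPS25,BG25,BGJLW25} and from dense graphs of large girth~\cite{BGJLW25}. Brakensiek, Guruswami, Jansen, Lagerkvist, and Wahlstr\"om~\cite{BGJLW26} combined the two and proved the following pair of results.

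\begin{theorem}[\cite{BGJLW26}; informal version of Theorem~\ref{thm:shrink}]\label{thm:intro-shrink}
Suppose that a gadget turns $P$-clauses into $R$-clauses, each new variable reading only some positions of the old clause. If $P$ has non-redundant instances with $m$ clauses in which each of these sets of positions shows only $O(m^{1-\eps})$ different tuples, then $\NRD(R,n) = \Omega(n^{1/(1-\eps)})$.
\end{theorem}

\begin{theorem}[\cite{BGJLW26}; informal version of Theorem~\ref{thm:proj}]\label{thm:intro-proj}
If one or more coordinates of $\BoolBCK \mid \BoolBCKp$ are deleted and the two predicates remain different, then the result has non-redundancy $\Omega(n^{6/5})$.
\end{theorem}

\subsection{Our Contributions and Technical Overview}

We reprove both theorems at full strength, without using any earlier result on non-redundancy.

\subsubsection{Reductions via witness tables}
Record the value that the witness for a clause $e$ gives to a clause $f$ in a square table $T(e,f)$. The table is all one needs, because variables can be recovered from it. A gadget then acts entry by entry, and Theorem~\ref{thm:intro-shrink} follows at once. The original proof of that theorem is already short, and ours condenses the same substitution argument. The larger saving is in Theorem~\ref{thm:intro-proj}.

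\subsubsection{Projections of $\BoolBCK$}
Every solution of $a\vee d = b\wedge c$ gives a permutation matrix, in which each entry but the central one involves at most two of the four bits. We attach the bits to a point, two lines through it, and the plane that they span. One incidence argument verifies the identity, whichever entry is deleted. Moving the picture from four dimensions to three gives a new bound.

\begin{theorem}[Informal version of Theorem~\ref{thm:diag}]
If a diagonal entry is among the deleted coordinates, then the bound in Theorem~\ref{thm:intro-proj} improves to $\Omega(n^{5/4})$.
\end{theorem}

\paragraph*{Comparison to Brakensiek et al.~\cite{BGJLW26}}
Their proof of Theorem~\ref{thm:intro-proj} starts from a characterization, due to~\cite{BGJLW25}, of the non-redundant instances of a punctured $6$-cycle. It forms the box product of that predicate with itself and shows that the product has shrinking instances. It then applies Theorem~\ref{thm:intro-shrink} to two gadgets, each a solver-generated list of $36$ tuples, and uses seven listed bijections to reach the remaining cases. We replace this chain by Lemmas~\ref{lem:matrix}--\ref{lem:cell}. We know of no other proof; the later paper~\cite{BCG26} quotes the bound from~\cite{BGJLW26}.

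Several ingredients are inherited. Indexing clauses by pairs of edges of a dense graph of girth $6$, and the resulting exponent $6/5$, are from~\cite{BGJLW26}. Our choice of witnesses in the off-diagonal case was found by interpreting their solver output. Viewing a variable as the vector of its values under all witnesses appears in the upper bounds of~\cite{BG25,BCG26}. The matrix in Lemma~\ref{lem:matrix} is the classical description of the relative position of two flags by rank conditions (see~\cite[Chapter~10]{F97}), and the Demazure product of permutations suggested the diagonal case. What we add is the use of the four-bit identity, the uniform argument of Lemma~\ref{lem:geometry}, and the three-dimensional construction.

\subsection{Outline}
Section~\ref{sec:prelims} fixes the definitions. Section~\ref{sec:shrink} introduces witness tables and proves the shrinking theorem. Section~\ref{sec:apps} treats the projections of $\BoolBCK$, and Section~\ref{sec:conclusion} lists open questions. Appendix~\ref{app:cat} draws a consequence for non-Boolean predicates.

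\section{Preliminaries}\label{sec:prelims}

We follow the terminology of~\cite{BGJLW26}. An \emph{instance} of arity $r$ is a pair $(V,E)$ with variables $V$ and clauses $E\subseteq V^r$. An assignment $\psi:V\to D$ acts on tuples coordinatewise. We write $\pi_I$ for the restriction of a tuple, or of a set of tuples, to the coordinates in $I$. The bracket $[\,\cdot\,]$ around a statement denotes its truth value in $\{0,1\}$.

\begin{definition}[\cite{BG25}]
Let $P\subsetneq Q\subseteq D^r$. An instance $(V,E)$ of $\CSP(P\mid Q)$ is \emph{non-redundant} if every $e\in E$ has a \emph{witness} $\psi_e:V\to D$ with $\psi_e(e)\in Q\setminus P$ and $\psi_e(f)\in P$ for all $f\in E\setminus\{e\}$. The maximum of $|E|$ over such instances with $|V|=n$ is $\NRD(P\mid Q,n)$.
\end{definition}

Taking $Q=D^r$ gives $\NRD(P,n)$. Since variables may go unused, NRD is non-decreasing in $n$.

\begin{definition}[\cite{BGJLW26}]
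Let $P\subsetneq Q\subseteq D_1^{s}$ and $R\subsetneq S\subseteq D_2^{r}$, and let $\mathcal I=(I_1,\dots,I_r)$ be subsets of $\{1,\dots,s\}$. Then $P\mid Q$ is an \emph{$\mathcal I$-substructure} of $R\mid S$ if there are maps $g_j:D_1^{I_j}\to D_2$ such that
\[
g(t):=(g_1(\pi_{I_1}t),\dots,g_r(\pi_{I_r}t))
\]
sends $P$ into $R$ and $Q\setminus P$ into $S\setminus R$. An instance $(V,E)$ of arity $s$ is \emph{$(\lambda,\mathcal I)$-shrinking} if $|\pi_{I_j}E|\le |E|/\lambda$ for every $j$.
\end{definition}

\section{NRD Lower Bounds from Witness Tables}\label{sec:shrink}

\begin{definition}
A \emph{witness table} for $R\mid S$ is a map $T:E\times E\to S$, for a finite set $E$, such that $T(e,f)\notin R$ exactly when $e=f$. Its \emph{size} is $|E|$. The \emph{profile} of $f\in E$ at coordinate $j$ is the function $e\mapsto T(e,f)_j$. Profiles at a set of coordinates are defined in the same way. The \emph{width} of $T$ is the sum, over the coordinates $j$, of the number of distinct profiles at $j$.
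\end{definition}

\begin{lemma}\label{lem:table}
If $R\mid S$ has a witness table of size $m$ and width at most $n$, then $\NRD(R\mid S,n)\ge m$.
\end{lemma}

\begin{proof}
Take a variable $(j,u)$ for each coordinate $j$ and each profile $u$ at $j$. Let the clause of $f$ list the profiles of $f$. The assignment $\psi_e(j,u):=u(e)$ sends this clause to $T(e,f)$. So the $m$ clauses are distinct, and $\psi_e$ is a witness for the clause of $e$.
\end{proof}

\begin{theorem}[{\cite[Section 3]{BGJLW26}}]\label{thm:shrink}
Let $P\mid Q$ be an $\mathcal I$-substructure of $R\mid S$, where $R\mid S$ has arity $r$. Let $C_1,C_2>0$ and $0<\eps<1$. Suppose that $(V_i,E_i)$, $i\ge1$, are non-redundant instances of $\CSP(P\mid Q)$ with sizes $m_i=|E_i|\to\infty$, such that
\begin{enumerate}
\item $(V_i,E_i)$ is $(C_1m_i^{\eps},\mathcal I)$-shrinking, and
\item $m_{i+1}\le C_2m_i$.
\end{enumerate}
Then $\NRD(R\mid S,n)\ge C_2^{-1}(C_1n/r)^{1/(1-\eps)}$ for all $n\ge rm_1^{1-\eps}/C_1$.
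\end{theorem}

\begin{proof}
Put $\mu=(C_1n/r)^{1/(1-\eps)}\ge m_1$ and take the last $i$ with $m_i\le\mu$. Then $m_i>\mu/C_2$. The map $T(e,f)=g(\psi_e(f))$ on $E_i\times E_i$ is a witness table for $R\mid S$. The profile of $f$ at $j$ depends only on $\pi_{I_j}f$, so the width is at most $r\mu^{1-\eps}/C_1=n$. Apply Lemma~\ref{lem:table}.
\end{proof}

\begin{remark}
In~\cite{BGJLW26}, the condition $m_i\to\infty$ is implicit in the requirement of an infinite sequence. It is needed, since repeating a one-clause instance satisfies conditions 1 and 2 with $C_1=C_2=1$.
\end{remark}

\section{Applications}\label{sec:apps}

We now write down witness tables for $\BoolBCK\mid\BoolBCKp$ directly. Its nine coordinates are the cells of a $3\times3$ matrix. From the previous section we need only Lemma~\ref{lem:table}.

\subsection{Permutation Matrices via Incidence Geometry}\label{sec:geometry}

Let $\tau$ be the matrix obtained from $\Id$ by swapping its last two columns.

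\begin{lemma}\label{lem:matrix}
If $a,b,c,d\in\{0,1\}$ satisfy $a\vee d=b\wedge c$, then
\[
M=\begin{pmatrix}
a & b-a & 1-b\\
c-a & 1+a+d-b-c & b-d\\
1-c & c-d & d
\end{pmatrix}
\]
is a permutation matrix. It equals $\Id$ exactly when $(a,d)=(1,1)$, and $\tau$ exactly when $(a,d)=(1,0)$.
\end{lemma}

\begin{proof}
The hypothesis gives $\max(a,d)\le\min(b,c)$ and $b+c\le1+a+d$. So the entries are non-negative integers, and every row and column sums to $1$. The only permutation matrices with top-left entry $1$ are $\Id$ and $\tau$, and their bottom-right entries are $1$ and $0$.
\end{proof}

Let $q$ be a prime power. The plane $\F_q^2$ has $q^2$ points, $q^2$ non-vertical lines, and $q^3$ \emph{flags}, that is, pairs $(p,\ell)$ with $\ell$ a non-vertical line and $p\in\ell$. Let $E$ be the set of the $q^6$ ordered pairs of flags. Each $f=((p,\ell),(p',\ell'))\in E$ gives a point, two lines, and a \emph{product plane} in $\F_q^2\times\F_q^2$:
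\[
x=(p,p'),\qquad L=\{p\}\times\ell',\qquad L'=\ell\times\{p'\},\qquad H=\ell\times\ell'.
\]
Both lines pass through $x$ and lie in $H$. The pair $(x,H)$ determines $f$, so we write $f=(x,H)$.

Given a point $x_0$ and a set $\mathcal D$ of planes through $x_0$, call a line \emph{marked} if it passes through $x_0$ or lies in a member of $\mathcal D$. Assign to $f$ the bits
\begin{equation}\label{eq:bits}
a=[x=x_0],\qquad b=[L\text{ is marked}],\qquad c=[L'\text{ is marked}],\qquad d=[H\in\mathcal D].
\end{equation}

\begin{lemma}\label{lem:geometry}
If $\mathcal D$ is any set of product planes through $x_0=(p_0,p_0')$, then $a\vee d=b\wedge c$ for every $f\in E$.
\end{lemma}

\begin{proof}
If $x=x_0$ or $H\in\mathcal D$, then both lines are marked. Conversely, suppose that both are marked and $x\ne x_0$. By the symmetry between the two factors, we may assume $p\ne p_0$.

Then $L$ misses $x_0$, so it lies in a member of $\mathcal D$. That member has the form $k\times\ell'$, where the line $k$ contains $p$ and $p_0$. The line $L'$ either contains $x_0$ or lies in a member $\ell\times k'$ of $\mathcal D$, and in both cases $p_0\in\ell$. Thus $k$ and $\ell$ share the two points $p$ and $p_0$. Hence $k=\ell$ and $H\in\mathcal D$.
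\end{proof}

\subsection{Boolean Lower Bounds}

\begin{lemma}\label{lem:cell}
For every cell $(i,j)$, there is a witness table for $\BoolBCK\mid\BoolBCKp$ of size $q^6$ with at most $q^5$ profiles at each matrix row other than $i$ and at each matrix column other than $j$.
\end{lemma}

\begin{proof}
Permuting rows and columns simultaneously preserves both predicates, so we may assume that the cell is $(2,2)$ or $(2,3)$. For $e=(x_0,H_0)\in E$, choose
\[
\mathcal D=\begin{cases}
\{H_0\} & \text{for the cell }(2,2),\\
\{\text{product planes through }x_0\}\setminus\{H_0\} & \text{for the cell }(2,3).
\end{cases}
\]
Let $M(e,f)$ be the permutation matrix given by the bits~\eqref{eq:bits} and Lemmas~\ref{lem:matrix} and~\ref{lem:geometry}. For each $e$, its first row, last row, first column, and last column depend on $f$ only through
\begin{equation}\label{eq:pairs}
(x,L),\qquad (L',H),\qquad (x,L'),\qquad (L,H),
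\end{equation}
respectively. Each of these pairs records one flag of $f$ and either the point or the line of the other. So each takes $q^3\cdot q^2=q^5$ values.

In the first case, $M(e,f)=\Id$ exactly when $f=e$, and we take $T=M$. In the second case, $M(e,f)=\tau$ exactly when $f=e$. We then obtain $T$ by swapping the last two columns of every matrix, which turns $\tau$ into $\Id$ and moves the central cell to $(2,3)$.
\end{proof}

\begin{theorem}[{\cite[Section 4.2]{BGJLW26}}]\label{thm:proj}
Let $J$ be a proper subset of the nine cells with $\pi_J\BoolBCK\ne\pi_J\BoolBCKp$. Then for all $n\ge256$,
\[
\NRD(\pi_J\BoolBCK\mid\pi_J\BoolBCKp,n)\ge(n/256)^{6/5}.
\]
\end{theorem}

\begin{proof}
Let $q$ be the largest power of two with $8q^5\le n$, so that $q^5>n/256$. Take the table $T$ of Lemma~\ref{lem:cell} for a cell outside $J$. The hypothesis on $J$ says that $\pi_J\Id\notin\pi_J\BoolBCK$, so $\pi_JT$ is a witness table for the projected predicate. Every cell of $J$ lies in a row or column with at most $q^5$ profiles, so the width is at most $8q^5\le n$. Lemma~\ref{lem:table} gives the lower bound $q^6$.
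\end{proof}

\subsection{A Better Exponent for Diagonal Cells}

When $\mathcal D$ is a single plane, three dimensions are enough.

\begin{lemma}\label{lem:diag}
If $i=j$, then Lemma~\ref{lem:cell} also holds with size $q^5$ and at most $q^4$ profiles.
\end{lemma}

\begin{proof}
Again we may take the cell to be $(2,2)$. Let $E$ now consist of the $q^5$ pairs $f=(x,H)$, where $H$ is a plane $z_3=\alpha z_1+\beta z_2+\gamma$ in $\F_q^3$ and $x=(x_1,x_2,x_3)\in H$. Put
\[
L=H\cap\{z_1=x_1\},\qquad L'=H\cap\{z_2=x_2\}.
\]
These lines meet only in $x$, and they span $H$. The four pairs in~\eqref{eq:pairs} are determined by $(x,\beta)$, $(H,x_2)$, $(x,\alpha)$, and $(H,x_1)$, respectively. So each takes at most $q^4$ values.

For $e=(x_0,H_0)$, define the bits by~\eqref{eq:bits} with $\mathcal D=\{H_0\}$. As before, $a\vee d\le b\wedge c$. Conversely, suppose that both lines are marked and $x\ne x_0$. They cannot both contain $x_0$, so one of them lies in $H_0$, and hence $x\in H_0$. A marked line through $x$ that contains $x_0$ then has two points in $H_0$. So both lines lie in $H_0$, and $H=H_0$.

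Thus $a\vee d=b\wedge c$. By Lemma~\ref{lem:matrix}, $M(e,f)$ is a permutation matrix, and it equals $\Id$ exactly when $f=e$. This is the required table.
\end{proof}

\begin{theorem}\label{thm:diag}
If the set $J$ in Theorem~\ref{thm:proj} omits a diagonal cell, then for all $n\ge128$,
\[
\NRD(\pi_J\BoolBCK\mid\pi_J\BoolBCKp,n)\ge(n/128)^{5/4}.
\]
\end{theorem}

\begin{proof}
Repeat the proof of Theorem~\ref{thm:proj}, using Lemma~\ref{lem:diag} and the largest power of two with $8q^4\le n$.
\end{proof}

\begin{remark}
Let $P\mid Q$ be the projection that deletes only the cell $(3,3)$, and let $R_1=(P\times\{0\})\cup(Q\times\{1\})$. It is shown in~\cite{BCG26} that $\NRD(R_1,n)$ lies between $\Omega(n^{11/5})$ and $n^{8/3}\log^{O(1)}n$. Theorem~\ref{thm:diag} raises the lower bound to $\Omega(n^{9/4})$, by the product trick of~\cite{BGJLW25}. Take a non-redundant instance of $\CSP(P\mid Q)$ on $\lfloor n/2\rfloor$ variables and append each of $\lfloor n/2\rfloor$ new variables to each clause. A witness for the clause $(e,w)$ extends $\psi_e$ by setting $w$ to $0$ and the other new variables to $1$.
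\end{remark}

\section{Conclusion and Open Questions}\label{sec:conclusion}

The lower bounds for the projections of $\BoolBCK\mid\BoolBCKp$ rest on one Boolean identity and one incidence axiom. The proof also shows where the method stops. The central entry of $M$ involves all four bits, and our argument gives no saving in its number of profiles. So we obtain no super-linear bound for $\BoolBCK$ itself, and that problem remains open.

The true exponents of the eight-cell projections are also unknown. Together with the upper bounds of~\cite{BCG26}, our results place them in $[5/4,\,5/3]$ when the deleted cell is diagonal and in $[6/5,\,8/5]$ when it is not. It would be interesting to know whether the two cases really differ.

\appendix

\section{Lower Bounds for Non-Boolean Predicates}\label{app:cat}

Let $\Cat_5=\{01012,11111,12201,22222,20120\}$ and $\Cat_5^+=\Cat_5\cup\{00000\}$. A third solver-generated gadget with $36$ tuples is used in~\cite{BGJLW26} to prove an $\Omega(n^{6/5})$ bound for the projection of $\Cat_5\mid\Cat_5^+$ to its first four coordinates. Our tables give this bound and two more.

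\begin{corollary}
The quantity $\NRD(\pi_J\Cat_5\mid\pi_J\Cat_5^+,n)$ is $\Omega(n^{6/5})$ for $J=\{1,2,3,4\}$ and $J=\{1,2,4,5\}$, and it is $\Omega(n^{5/4})$ for $J=\{1,2,3,5\}$.
\end{corollary}

\begin{proof}
Identify a permutation $\sigma$ with the matrix whose ones are in the cells $(i,\sigma(i))$. The map
\[
\sigma\mapsto\bigl(\sigma^{-1}(3),\ \sigma^{-1}(1)-1,\ 3-\sigma(3),\ 2-\sigma(2),\ 1-\sigma(1)\bigr)\bmod3
\]
sends the identity to $00000$, and it sends $213,312,321,231,132$ to the tuples of $\Cat_5$ in the listed order. Its five coordinates read column $3$, column $1$, row $3$, row $2$, and row $1$ of the matrix. The three choices of $J$ therefore read only rows and columns that avoid the cells $(1,2)$, $(3,2)$, and $(2,2)$, respectively.

Apply this map, followed by $\pi_J$, to the table of Lemma~\ref{lem:cell} in the first two cases and to that of Lemma~\ref{lem:diag} in the third. Since $0000\notin\pi_J\Cat_5$, the result is a witness table. It has size $q^6$ and width at most $4q^5$, or size $q^5$ and width at most $4q^4$. Taking $q$ to be the largest admissible power of two, Lemma~\ref{lem:table} gives the bounds.
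\end{proof}

\end{document}
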